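\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Exceptional loci in surfaces via an auxiliary quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Caporaso and Turchet on the algebraic exceptional set of a surface whose boundary has three or more very ample components. One of its emptiness assertions is false as stated, and we determine exactly when it fails.
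\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The ground field is $\C$. Throughout, $S$ is a smooth connected projective surface and $B=B_1\cup\ldots\cup B_n\subset S$ is a reduced curve with integral components $B_i$. Any point common to two components is required to be a node of $B$. For an integral projective curve $C\subset S$ we write $\nu:C^\nu\to C$ for the normalization and $g(C)$ for the geometric genus. We are concerned with two sets of such curves, Lang's algebraic exceptional set and the set of hyperbitangent curves:
\begin{align*}
\cE(B)&:=\{C:\ 2g(C)-2+|\nu^{-1}(B)|\leq 0\},\\
\Hyp(B,2)&:=\{C:\ |\nu^{-1}(B)|\leq 2\}\supset\cE(B).
\end{align*}

The conjectures of Lang and Vojta \cite{Lang,Vojta} predict that $\cE(B)$ is finite for pairs of log general type. Caporaso and Turchet \cite[Theorem 1.2]{CT26} give conditions for both sets to be finite, or empty, in terms of primitivity. A very ample divisor is \emph{primitive} if it is not linearly equivalent to $aA$ with $A$ very ample and $a\geq 2$. Our purpose is to simplify the proof of their theorem. To state it correctly we need the following curves.

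\begin{defi}\label{def-special}
Let $n=3$. An integral curve $C\subset S$ is a \emph{special line} if, for some numbering of the components, $B_1\sim 2A$ with $A$ very ample and $(C\cdot A)=1$, and
$$
C\cap B_1=\{p,q\},\qquad C\cap B_2=\{p\},\qquad C\cap B_3=\{q\}.
$$
\end{defi}

A special line is a smooth rational curve meeting $B$ in two points, so it belongs to $\cE(B)$.

\begin{thm}\label{th-main}
The following statements hold for $\Hyp(B,2)$, and hence also for $\cE(B)$.
\begin{enumerate}
\item If $n\geq 5$ and the $B_i$ are ample, the set is empty.
\item If $n=4$ and the $B_i$ are very ample, the set is finite. It is empty when at most one $B_i$ is primitive.
\item If $n=3$, the $B_i$ are very ample and at most one of them is primitive, the set is finite. When none is primitive, its elements are exactly the special lines.
\end{enumerate}
\end{thm}

This departs from the statement printed in \cite{CT26} at two places, and at both the printed statement is false. In (1), no positivity is written there, although the proof uses it; see Remark~\ref{rk-ample}. In (3), the set is asserted to be empty when no component is primitive, but special lines occur already for three smooth plane conics; see Example~\ref{ex-conics}. Our version of (3) proves that emptiness assertion in every case in which it is true. In particular it holds for general $B$; see Remark~\ref{rk-general}.

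Parts (1) and (2) are Proposition~\ref{prop-four}, and part (3) is Theorems~\ref{th-empty} and \ref{th-finite}. The substantial assertion is the finiteness in (3). In \cite{CT26} it rests on a lower bound for a $\delta$-invariant, proved by induction along a sequence of blow-ups. This is played against a bound for the arithmetic genus to determine the degree and multiplicities of $C$, and the resulting curves are then counted. We replace all these steps by the inequality $5<6$. Five linear conditions, imposed at two nodes of $B$, leave a nonzero section of $2B_1$, and B\'ezout's theorem forces this section to vanish on $C$ (Proposition~\ref{prop-quadric}). No blow-up or genus formula is needed. With hyperplanes in place of quadrics, the same idea gives finiteness without any primitivity assumption when $S\not\cong\PP^2$ (Proposition~\ref{prop-all}).

The preliminary reduction, which compares multiplicities with intersection numbers at the nodes of $B$, is not new. We follow \cite{CT26} for it, and in the plane it goes back at least to Dethloff, Schumacher and Wong \cite[Proposition 4.1]{DSW}. Their genericity condition (3) for three conics excludes precisely the special lines. Testing a plane curve against a conic through five points, possibly infinitely near, is also a classical device. What we add is its use for this problem, on an arbitrary surface.

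The exceptional set of a three-component curve was studied for $\PP^2$ in \cite{CT25} and for Hirzebruch surfaces in \cite{Chen}. A recent preprint of Guo, Hou and Xie \cite[Theorem 1.2]{GHX} obtains the finiteness of $\cE(B)$ for all simple normal crossings pairs with $K_S+B$ big, using deep estimates on Witt jets from recent work on Vojta's conjecture. That statement does not cover hyperbitangent curves of positive genus, nor decide emptiness for a given $B$. None of these works is used in the proof of Theorem~\ref{th-main}.

\subsection{Brody hyperbolicity}
If a nonconstant holomorphic map $\C\to S\smallsetminus B$ has image in an integral algebraic curve, then that curve lies in $\cE(B)$, by uniformization. Caporaso and Turchet combine this with a degeneracy theorem of Ru and Wang to obtain hyperbolicity statements when the $B_i$ are numerically parallel \cite[Theorem 1.3]{CT26}. Theorem~\ref{th-main} can be used in the same way. The last of those statements needs the additional hypothesis that there is no special line, since a special line gives a copy of $\C^*$ in $S\smallsetminus B$.

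\section{Preliminaries}

From now on $C\subset S$ is an integral projective curve, and $m_p$ is its multiplicity at a point $p$. For a very ample divisor $A$, we call $C$ an \emph{$A$-line} if $(C\cdot A)=1$, that is, if $C$ is a line in the embedding given by $|A|$. An $A$-line is smooth and is determined by any two of its points. If an $A$-line exists, then $A$ is primitive.

We need only two standard facts, one global and one local.

\begin{lemma}\label{lm-global}
Let $A$ be very ample and let $p,q\in C$ be distinct. If $C$ is not an $A$-line, then $(C\cdot A)\geq m_p+m_q$. In particular, $(C\cdot A)>m_p$.
\end{lemma}

\begin{proof}
Embed $S$ by $|A|$. As $C$ is not the line joining $p$ and $q$, some hyperplane contains this line but not $C$. It meets $C$ with multiplicity at least $m_p$ at $p$ and at least $m_q$ at $q$.
\end{proof}

Suppose that $C$ is \emph{unibranch} at $p$, that is, $\nu^{-1}(p)$ is a single point. For $f\in\cO_{S,p}$, let $\ord_p(f)$ be the order of vanishing of $f\circ\nu$ at that point. We use the same notation for sections of a line bundle. Recall that $m_p$ is the minimum of $\ord_p$ on the maximal ideal $\fm\subset\cO_{S,p}$, and that $(C\cdot D)_p=\ord_p(u)$ if $u$ is a local equation of the curve $D$.

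\begin{lemma}\label{lm-local}
Let $C$ be unibranch at $p$, and let $D\neq C$ be an integral curve passing through $p$ and smooth there.
\begin{enumerate}[(a)]
\item If $D'\neq C$ is another such curve, transverse to $D$ at $p$, then
$$\min\{(C\cdot D)_p,\,(C\cdot D')_p\}=m_p.$$
\item If $f\in\cO_{S,p}$ and $f|_D$ vanishes to order at least $k$ at $p$, then
$$\ord_p(f)\geq\min\{km_p,\,(C\cdot D)_p\}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the local equations of $D$ and $D'$ generate $\fm$. In (b), we have $f\in\fm^k+(u)$, where $u$ is a local equation of $D$.
\end{proof}

\section{Hypertangency}

Let $N$ be the finite set of points that lie on more than one component of $B$. Exactly two components pass through each point of $N$, and they are smooth and transverse there. In this section all the $B_i$ are very ample, and $C\not\subset B$.

We first treat curves meeting two components at a single point; compare \cite[Proposition 3.4]{CT26}.

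\begin{prop}\label{prop-one}
Suppose that $C$ meets $B_1\cup B_2$ only at a point $p\in B_1\cap B_2$, and is unibranch there. Then, after possibly exchanging $B_1$ and $B_2$, the curve $C$ is a $B_1$-line, so that $B_1$ is primitive. If $B_2$ is not primitive, then $C$ is the tangent line to $B_2$ at $p$ in the embedding given by $|B_1|$.
\end{prop}

\begin{proof}
By Lemma~\ref{lm-local}(a) we may assume $(C\cdot B_1)=(C\cdot B_1)_p=m_p$. By Lemma~\ref{lm-global}, $C$ is a $B_1$-line. If $B_2$ is not primitive, then $(C\cdot B_2)_p=(C\cdot B_2)\geq 2$, so this line is tangent to $B_2$ at $p$.
\end{proof}

The next proposition is the key step. The point is that $Q$ is chosen before $C$.

\begin{prop}\label{prop-quadric}
Let $p\in B_1\cap B_2$ and $q\in B_1\cap B_3$. There is a divisor $Q\in|2B_1|$ containing every curve $C$ which is unibranch at $p$ and $q$ and satisfies
\begin{equation}\label{eq-quadric}
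(C\cdot B_1)=m_p+m_q,\qquad (C\cdot B_2)_p>2m_p,\qquad (C\cdot B_3)_q\geq 2m_q.
\end{equation}
In particular, there are only finitely many such curves.
\end{prop}

\begin{proof}
Embed $S$ by $|B_1|$. A general linear projection maps $S$ onto $\PP^2$, and pulling back quadratic forms shows that $h^0(S,2B_1)\geq 6$. Hence there is a nonzero $s\in H^0(S,2B_1)$ satisfying the following $3+2$ linear conditions:
\begin{center}
$s|_{B_2}$ vanishes to order $\geq 3$ at $p$, \quad $s|_{B_3}$ vanishes to order $\geq 2$ at $q$.
\end{center}
Let $Q$ be its divisor. If $C$ is as in the statement, Lemma~\ref{lm-local}(b) gives $\ord_p(s)>2m_p$ and $\ord_q(s)\geq 2m_q$. Therefore
$$
\ord_p(s)+\ord_q(s)>2m_p+2m_q=(C\cdot 2B_1).
$$
So $\nu^*s$ has more zeros than the degree of its line bundle. It vanishes identically, and $C\subset Q$.
\end{proof}

\section{Hyperbitangency}

Assume that $n\geq 3$ and that the $B_i$ are ample. A curve $C\in\Hyp(B,2)$ meets every $B_i$, and no point lies on three of them. Since $|\nu^{-1}(B)|\leq 2$, it follows that
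\begin{equation}\label{eq-two}
n\leq 4,\qquad C\cap B=\{p,q\}\text{ with }p\neq q,\qquad C\text{ is unibranch at $p$ and $q$.}
\end{equation}

\begin{prop}\label{prop-four}
If $n\geq 5$ and the $B_i$ are ample, then $\Hyp(B,2)=\emptyset$. If $n=4$ and the $B_i$ are very ample, then $\Hyp(B,2)$ is finite, and it is empty unless at least two components are primitive.
\end{prop}

\begin{proof}
The first assertion is contained in \eqref{eq-two}. Let $n=4$ and $C\in\Hyp(B,2)$. After renumbering, $p\in B_1\cap B_2$ and $q\in B_3\cap B_4$. Proposition~\ref{prop-one} applies to both pairs of components, so each pair has a primitive member. It also shows that $C$ is a $B_i$-line for some $i$. Thus $C$ is determined by $i$ and by the points $p,q\in N$.
\end{proof}

\begin{remark}\label{rk-ample}
Some positivity is necessary when $n\geq 5$. Take five general lines in $\PP^2$, blow up a point lying on none of them, and let $B$ be the preimage of the lines. The pair is of log general type, and the exceptional divisor belongs to $\cE(B)$.
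\end{remark}

For the rest of the paper $n=3$ and the $B_i$ are very ample. We fix very ample divisors $A_i$ such that $B_i\sim a_iA_i$, with $a_i=1$ if $B_i$ is primitive and $a_i\geq 2$ otherwise.

\begin{prop}\label{prop-types}
Let $C\in\Hyp(B,2)$. After renumbering the components, either
\begin{enumerate}
\item[(a)] $C$ meets $B_1\cup B_2$ at a single point, as in Proposition~\ref{prop-one},
\end{enumerate}
or else $C\cap B_1=\{p,q\}$, $C\cap B_2=\{p\}$, $C\cap B_3=\{q\}$, and one of the following holds:
\begin{enumerate}
\item[(b)] $C$ is an $A_i$-line for some $i$;
\item[(c)] $B_1$ is primitive, and
$$(C\cdot B_1)=m_p+m_q,\qquad (C\cdot B_2)_p>a_2m_p,\qquad (C\cdot B_3)_q>a_3m_q.$$
\end{enumerate}
\end{prop}

\begin{proof}
If no component contains both points of $C\cap B$, then two components meet $C$ at the same single point, which is (a). Otherwise we may assume $p,q\in B_1$. As no point lies on three components, we may then assume $C\cap B_2=\{p\}$ and $C\cap B_3=\{q\}$.

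Suppose that (b) fails. Lemma~\ref{lm-global} gives
$$
(C\cdot B_i)\geq a_i(m_p+m_q),\qquad i=1,2,3.
$$
The cases $i=2,3$ yield the two inequalities in (c). By Lemma~\ref{lm-local}(a), these force $(C\cdot B_1)_p=m_p$ and $(C\cdot B_1)_q=m_q$. Hence $(C\cdot B_1)=m_p+m_q$, and the case $i=1$ yields $a_1=1$.
\end{proof}

\begin{thm}\label{th-empty}
If none of $B_1,B_2,B_3$ is primitive, then $\Hyp(B,2)$ and $\cE(B)$ both equal the set of special lines.
\end{thm}

\begin{proof}
We already know that special lines lie in $\cE(B)$. Conversely, let $C\in\Hyp(B,2)$. Types (a) and (c) of Proposition~\ref{prop-types} require a primitive component, so $C$ is of type (b). In particular $m_p=m_q=1$. Since $(C\cdot B_2)_p\geq a_2\geq 2$ and $(C\cdot B_3)_q\geq a_3\geq 2$, Lemma~\ref{lm-local}(a) gives
$$
a_1(C\cdot A_1)=(C\cdot B_1)_p+(C\cdot B_1)_q=2.
$$
Thus $a_1=2$ and $(C\cdot A_1)=1$, so $C$ is a special line.
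\end{proof}

\begin{thm}\label{th-finite}
If at most one of $B_1,B_2,B_3$ is primitive, then $\Hyp(B,2)$ is finite.
\end{thm}

\begin{proof}
In Proposition~\ref{prop-types} there are finitely many choices for the numbering and for the points of $N$ involved, so we may fix them. In type (a), one of $B_1,B_2$ is primitive, hence the other is not, and $C$ is the tangent line described in Proposition~\ref{prop-one}. In type (b), $C$ is determined by $i$, $p$ and $q$. In type (c), $B_1$ is primitive, hence $a_2,a_3\geq 2$. Then \eqref{eq-quadric} holds, and Proposition~\ref{prop-quadric} leaves finitely many possibilities for $C$.
\end{proof}

The proof of Theorem~\ref{th-main} is now complete. We next show that special lines exist, and that they are rare.

\begin{example}\label{ex-conics}
In $\PP^2$, with coordinates $(x:y:z)$, consider the smooth conics
$$
B_1:\ y^2=xz,\qquad B_2:\ x^2=yz,\qquad B_3:\ z^2=2xy.
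$$
Parametrize $B_1$ by $(t^2:t:1)$. It meets $B_2$ where $t=0$ or $t^3=1$, and $B_3$ where $t=\infty$ or $2t^3=1$. Parametrize $B_2$ by $(t:t^2:1)$. It meets $B_3$ where $t=\infty$ or $2t^3=1$. So any two of the conics meet in four distinct points, hence transversally, and no point lies on all three. Each $B_i$ is very ample and not primitive.

The line $y=0$ meets $B_2$ only at $p=(0:0:1)$, meets $B_3$ only at $q=(1:0:0)$, and meets $B_1$ exactly at $p$ and $q$. It is therefore special, and $\cE(B)\neq\emptyset$. The entire curve $t\mapsto(e^t:0:1)$ avoids $B$.

This case is lost in the proof of \cite[Lemma 2.4(b)]{CT26}, where the inequality of Lemma~\ref{lm-global} is applied to a divisor $A$ for which $C$ may be a line.
\end{example}

\begin{remark}\label{rk-general}
There is no special line if all $a_i\geq 3$, since then $(C\cdot B_i)\geq 3$ for all $C$ and $i$. Nor is there one if $B$ is general in $|B_1|\times|B_2|\times|B_3|$. To see this, fix a numbering and a very ample $A$ with $B_1\sim 2A$; the notion of $A$-line does not depend on the choice of $A$. The $A$-lines are parametrized by a projective scheme, so the triples admitting a special line form a constructible set. Given $B_1$ and $B_2$, a special line is tangent to $B_2$ at a point of $B_1\cap B_2$. This leaves finitely many candidates for the line, hence for $q$, and a general $B_3$ avoids these points. So the constructible set contains no nonempty open set, and is not dense.
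\end{remark}

\begin{remark}\label{rk-conic}
Although we did not need it, the curves in Proposition~\ref{prop-quadric} are conics in the embedding given by $|B_1|$. Indeed, every section satisfying the five conditions vanishes on $C$, so the restrictions of quadratic forms to $C$ span a space of dimension at most $5$. Suppose that $C$ spans a $\PP^l$. Linear forms have $l+1$ distinct vanishing orders at a smooth point of $C$, so their products in pairs have at least $2l+1$. Hence $l\leq 2$. As $C$ has degree $m_p+m_q\geq 2$, it spans a plane. Since $5<6$, some nonzero quadratic form on that plane vanishes on $C$.

Thus all the curves occurring in Theorem~\ref{th-main} are smooth and rational, and $\Hyp(B,2)=\cE(B)$ under its hypotheses.
\end{remark}

We close with Question 1 of \cite{CT26}, which asks whether $\cE(B)$ remains finite when exactly two of the three components are primitive. As noted there, the case $S=\PP^2$ is settled in \cite{CT25}. For the other surfaces our argument gives an elementary positive answer, in a stronger form.

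\begin{prop}\label{prop-all}
If $S\not\cong\PP^2$ and $B_1,B_2,B_3$ are very ample, then $\Hyp(B,2)$ is finite.
\end{prop}

\begin{proof}
In any projective embedding of $S$, a linear space of dimension at most $2$ does not contain $S$, so it contains only finitely many integral curves of $S$. Fix again the numbering and the points of $N$ in Proposition~\ref{prop-types}. A curve of type (a) is a $B_1$-line or a $B_2$-line through a point of $N$, so it lies in the tangent plane to $S$ at that point in the corresponding embedding. There are finitely many curves of type (b).

Let $C$ be of type (c), and embed $S$ by $|B_1|$. Let $\Lambda$ be the span of $q$ and the tangent line to $B_2$ at $p$, so that $\dim\Lambda\leq 2$. If a linear form $s$ vanishes on $\Lambda$, then $\ord_q(s)\geq m_q$, and $\ord_p(s)>m_p$ by Lemma~\ref{lm-local}(b). Since $(C\cdot B_1)=m_p+m_q$, the form $s$ vanishes on $C$. Hence $C\subset\Lambda$.
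\end{proof}

\begin{thebibliography}{DSW95}

\bibitem[CT25]{CT25}
L.~Caporaso and A.~Turchet, \emph{Hypertangency of plane curves and the algebraic exceptional set}, Proc. London Math. Soc. (2025).

\bibitem[CT26]{CT26}
L.~Caporaso and A.~Turchet, \emph{Exceptional loci in algebraic surfaces}, arXiv preprint, March 2026.

\bibitem[Che25]{Chen}
W.~Chen, \emph{Algebraic exceptional set of a three-component curve on Hirzebruch surfaces}, preprint, 2025.

\bibitem[DSW95]{DSW}
G.~Dethloff, G.~Schumacher and P.-M.~Wong, \emph{Hyperbolicity of the complements of plane algebraic curves}, Amer. J. Math. \textbf{117} (1995), 573--599; arXiv:alg-geom/9312007.

\bibitem[GHX26]{GHX}
B.~Guo, L.~Hou and S.-Y.~Xie, \emph{Entire curves on surfaces of log general type}, arXiv:2612.24584, December 2026.

\bibitem[Lan86]{Lang}
S.~Lang, \emph{Hyperbolic and Diophantine analysis}, Bull. Amer. Math. Soc. (N.S.) \textbf{14} (1986), 159--205.

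\bibitem[Voj87]{Vojta}
P.~Vojta, \emph{Diophantine approximations and value distribution theory}, Lecture Notes in Mathematics 1239, Springer, 1987.

\end{thebibliography}

\end{document}
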